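\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Hi}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Diagonals of arbitrary selfadjoint operators]{Diagonals of arbitrary selfadjoint operators and frame admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagonals of every selfadjoint operator, bounded or not, on a real or complex Hilbert space. A sequence $d$ is a diagonal of $A$ if and only if $(A,d)$ is a direct sum of pairs satisfying explicit majorization conditions, and the basis can always be chosen to span a core for $A$. This gives the norms of all frames and lower semi-frames with prescribed frame operator and excess. We also prove that the diagonal relation and frame admissibility are complete analytic, already for bounded diagonal operators. Hence neither can be characterized by countably many inequalities and limit conditions.
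\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a selfadjoint operator, possibly unbounded, on a separable Hilbert space $\Hi$. We denote by $\D(A)$ the set of its \emph{diagonals}, that is, of the sequences $d$ such that
\[
\ip{Ae_i}{e_i}=d_i\quad\text{for all } i
\]
for some orthonormal basis $(e_i)$ contained in $\dom A$. In finite dimension, the Schur--Horn theorem describes $\D(A)$ by majorization. For bounded $A$, Antezana, Massey, Ruiz and Stojanoff \cite{AMRS}, building on Neumann \cite{Neu}, described the $\ell^\infty$-closure of $\D(A)$. They used this to study \emph{frame admissible} pairs $(S,c)$, those for which some frame $(f_i)$ has frame operator $S$ and $\|f_i\|^2=c_i$. They obtained necessary conditions and, improving on Kornelson and Larson \cite{KL}, sufficient conditions which require $\limsup c<\|S\|_e$.

The set $\D(A)$ itself was found by Kadison \cite{Kad} for projections. Positive compact operators were studied by Arveson and Kadison \cite{AK}, Kaftal and Weiss \cite{KW}, and Loreaux and Weiss \cite{LW}. M\"uller and Tomilov \cite{MT} gave a general sufficient condition of Blaschke type. Bownik and Jasper \cite{BJ1,BJ2} reduced the bounded case, by a system of recursive algorithms, to a ``kernel problem'' for three classes of operators, and they solved the compact one in \cite{BJ3}. The preprint of Zhao \cite[Part IV]{Z} presents tests for all three classes. Combined with those algorithms, the tests describe the diagonals of bounded operators, and the frames with given bounded frame operator and excess. For unbounded operators, the only characterization we know is that of Bownik, Jasper and Siudeja \cite{BJS}, for semibounded operators with discrete spectrum.

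In the first part of this paper we determine $\D(A)$ for every selfadjoint $A$. The answer is expressed through a single function, which formally is
\[
\delta(t)=\tr(A-t)_+-\sum_i(d_i-t)_+ .
\]
The pair $(A,d)$ is \emph{elementary} if this expression can be given a nonnegative meaning subject to three explicit conditions (Definition \ref{pot}). We prove in Theorem \ref{main} that
\[
d\in\D(A)\iff (A,d)\text{ is a direct sum of elementary pairs.}
\]
Moreover, the basis can be chosen to span a core, so that $A$ is the closure of its matrix.

In the second part we deduce the possible norms of a family with given frame operator and excess. The frame operator may be unbounded (Theorem \ref{frames}). We then ask whether the direct sum in the criterion can be dispensed with, in favor of a list of inequalities and limit conditions like those of \cite{AMRS,Kad,KW,BJ3}. It cannot: neither the relation $d\in\D(A)$ nor frame admissibility is Borel (Theorem \ref{nonborel}).

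For bounded operators, Theorem \ref{main} is a new formulation, with an independent proof, of what is obtained in \cite{BJ1,BJ2,BJ3,Z}. As far as we know, its unbounded case (apart from \cite{BJS}), the statement about cores, the unbounded case of Theorem \ref{frames}, and Theorem \ref{nonborel} are new. Several ideas are borrowed. The functions $\delta^\pm$ below, and the decoupling of an operator at their zeros, come from \cite{BJ1,BJ2}; the decoupling also parallels the irreducible components of martingale transport \cite{BeJu}. Condition (P2) corresponds to the interior majorization of \cite{BJ2}, and (P3) is an integral form of the kernel conditions of \cite{BJ3,Z}. The method of passing from one diagonal to another is that of \cite{BJS}.

Section 2 fixes the notation. Section 3 states the main theorem and proves necessity, and Section 4 constructs the bases. Section 5 treats frames. Section 6 contains explicit unbounded examples and the result on Borel criteria.

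\section{Notations and preliminaries}

Hilbert spaces are separable, over $\R$ or $\mathbb C$. We write $s_+=\max\{s,0\}$, and $y\otimes y$ for the operator $x\mapsto\ip xy y$. Traces of positive operators may be infinite. A \emph{list} is a finite or countable family of real numbers, up to reindexing, and $\oplus$ denotes concatenation. The symbol $0_k$, $0\le k\le\infty$, stands for $k$ zeros or for the zero operator in dimension $k$. A point of $[-\infty,\infty]$ is a \emph{cluster point} of a list if each of its neighborhoods contains infinitely many terms.

Let $A$ be selfadjoint, with spectral measure $E$. We adjoin $+\infty$ to the essential spectrum $\sigma_e(A)$ if $A$ is unbounded above, and $-\infty$ if it is unbounded below. When $\dim\Hi=\infty$ we put
\[
a=\min\sigma_e(A),\qquad b=\max\sigma_e(A).
\]
Given a list $d$, let
\[
\delta^+(t)=\tr(A-t)_+-\sum_i(d_i-t)_+,\qquad
\delta^-(t)=\tr(t-A)_+-\sum_i(t-d_i)_+ .
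\]
Each of these is \emph{defined} when its series converges, and it may equal $+\infty$. For an orthonormal family $(v_k)$ in $\dom A$, Jensen's inequality gives
\begin{equation}\label{jensen}
\sum_k(\ip{Av_k}{v_k}-t)_+\le\sum_k\ip{(A-t)_+v_k}{v_k}\le\tr(A-t)_+ .
\end{equation}

\subsection*{Majorization}
Let $\la,d$ be finite lists with the same length and the same sum. Then $\la$ \emph{majorizes} $d$ if, for every $r$, the sum of the $r$ smallest terms of $\la$ is at most that of $d$. We use two classical results.

\begin{teo}[Schur--Horn \cite{Horn}]\label{SH}
The diagonals of a selfadjoint matrix, real or complex, are the lists majorized by its eigenvalues. In particular, if $\la$ is a diagonal and majorizes $d$, then $d$ is a diagonal.
\end{teo}

\begin{teo}[Kadison \cite{Kad}]\label{kad}
Let $(q_i)$ be a diagonal of an orthogonal projection and $N$ a set of indices. If $\sum_{i\in N}(1-q_i)$ and $\sum_{i\notin N}q_i$ converge, their difference is an integer.
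\end{teo}

Kadison takes $N=\{i:q_i>1/2\}$. Any other $N$ as above differs from this one by a finite set, which changes the difference by an integer.

\begin{fed}
Let $I$ be an open interval, and let $\la,d$ be lists without cluster points in $I$. A \emph{profile} of $(\la,d)$ on $I$ is a continuous, locally piecewise linear function $I\to\R$, with \emph{integer} slopes, whose slope jumps at each $t\in I$ by $\#\{j:\la_j=t\}-\#\{i:d_i=t\}$.
\end{fed}

If $\eta$ is concave on $(x,y)$ with integer slopes, then
\begin{equation}\label{conc}
\eta(t)\ge\min\{\eta(x+),\ \eta(y-)+y-t\},\qquad x<t<y .
\end{equation}
Indeed, either the slope is $\ge0$ on all of $(x,t)$, or it is $\le-1$ on all of $(t,y)$.

\section{Schur--Horn theorem for arbitrary selfadjoint operators}

\begin{fed}\label{pot}
Let $\dim\Hi=\infty$ and let $d$ be an infinite list. A \emph{potential} of $(A,d)$ is a lower semicontinuous function $\delta:\R\to[0,\infty]$ with the following properties.
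\begin{enumerate}
\item[(P1)] $\delta^+(t)$ is defined for $t>b$, and $\delta^-(t)$ is defined for $t<a$. At every $t\in\R$, $\delta(t)$ equals each of $\delta^\pm(t)$ that is defined.
\item[(P2)] Suppose $a<b$, and put $B=\sum_i(\min\{d_i-a,\,b-d_i\})_+$. If $a$, $b$ and $B+\delta(a)+\delta(b)$ are finite, then $\sigma_e(A)=\{a,b\}$, $\delta$ is continuous on $[a,b]$, and $\delta$ is a profile of $(\la,d)$ on $(a,b)$, where $\la$ is the eigenvalue list of $A$. Otherwise $\delta=\infty$ on $(a,b)$.
\item[(P3)] If $c\in\{a,b\}$ is finite and $\delta(c)=0$, then no $d_i$ equals $c$, there is a sign $\epsilon$ with $\epsilon(A-c)\ge0$, and for every integer $0\le p\le\dim\ker(A-c)$,
\begin{equation}\label{log}
\int_0^1\ \sup_{0<s\le t}\big(ps-\delta(c+\epsilon s)\big)_+\,\frac{dt}{t^2}<\infty .
\end{equation}
\end{enumerate}
The pair $(A,d)$ is \emph{elementary} if it has a potential, or if $\dim\Hi<\infty$ and the eigenvalues of $A$ majorize $d$.
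\end{fed}

By (P1) and (P2), a potential is determined by its values at $a$ and $b$. So at most two numbers have to be chosen.

\begin{teo}\label{main}
Let $A$ be a selfadjoint operator and $d$ a list. The following are equivalent.
\begin{enumerate}
\item There is an orthonormal basis $(e_i)$ in $\dom|A|^{1/2}$ such that the measure $\nu_i=\|E(\cdot)e_i\|^2$ has mean $d_i$ for every $i$.
\item There is an orthonormal basis $(e_i)$, whose linear span is a core for $A$, such that $\ip{Ae_i}{e_i}=d_i$ for every $i$.
\item $A=\bigoplus_kA_k$ and $d=\bigoplus_kd^k$, where every pair $(A_k,d^k)$ is elementary.
\end{enumerate}
In particular, each condition is equivalent to $d\in\D(A)$. In \emph{(3)}, the summands of dimension greater than one can be taken with spectra in the closures of pairwise disjoint open intervals.
\end{teo}

Clearly (2) implies (1). In the rest of this section we fix a basis as in (1) and prove (3). Put $\Phi=\sum_i\phi_i$, where
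\[
\phi_i(t)=\int(x-t)_+\,d\nu_i(x)-(d_i-t)_+=\int(t-x)_+\,d\nu_i(x)-(t-d_i)_+ .
\]
Each $\phi_i$ is continuous and nonnegative. It is nondecreasing to the left of $d_i$ and nonincreasing to the right. Thus $\Phi$ is lower semicontinuous, and
\begin{equation}\label{Phi}
\Phi(t)+\sum_i(d_i-t)_+=\tr(A-t)_+,\qquad \Phi(t)+\sum_i(t-d_i)_+=\tr(t-A)_+ .
\end{equation}
Moreover,
\begin{equation}\label{cut}
\text{if }\Phi(t)=0,\text{ then }\quad
\begin{cases}e_i\in E(-\infty,t]\Hi&\text{when } d_i\le t,\\ e_i\in E[t,\infty)\Hi&\text{when } d_i\ge t.\end{cases}
\end{equation}

\begin{lem}\label{kernec}
Suppose that $A\ge0$ is bounded and all $d_i>0$. If $p\le\dim\ker A$ is finite, then $G(t)=\sup_{0<s\le t}(ps-\Phi(s))_+$ satisfies $\int_0^1G(t)t^{-2}dt<\infty$.
\end{lem}

\begin{proof}
As in \cite{BJ3}, we remove basis vectors that meet the kernel. Let $p\ge1$. Choose a set $J$ of $p$ indices such that some subspace of $\ker A$ projects bijectively onto the span of $\{e_i\}_{i\in J}$. Put $y_k=A^{1/2}e_k$. For $i\in J$ we then have $y_i=A^{1/2}h_i$, with $h_i$ orthogonal to $\{e_k\}_{k\in J}$.

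Let $N\supset J$ be finite, let $P$ be the projection onto the span of $\{e_k\}_{k\in N\setminus J}$, and put
\[
C=A^{1/2}PA^{1/2},\qquad C'=C+\sum_{i\in J}y_i\otimes y_i .
\]
These operators have the same nonzero eigenvalues as the compressions of $A$ to the coordinates in $N\setminus J$ and in $N$, respectively. Let $0<t\le t_0=\min_{i\in J}d_i$, and let $Q$ be the spectral projection of $C$ for $(t,\infty)$. By \eqref{jensen},
\[
\sum_{k\in N}\ip{(A-t)_+e_k}{e_k}\ge\tr(C'-t)_+\ge\tr Q(C'-t)\ge\sum_{k\in N\setminus J}(d_k-t)_++\sum_{i\in J}\|Qy_i\|^2 .
\]
Since $\|y_i\|^2=d_i$, it follows that $pt-\Phi(t)\le\sum_{i\in J}\|(1-Q)y_i\|^2$.

By polar decomposition, $A^{1/2}Ph_i=C^{1/2}z_i$ with $\|z_i\|\le\|h_i\|$. Let $\omega$ be the sum of the spectral measures of $C$ at the vectors $z_i$, and put $\eta_N=\sum_{i\in J}\|A^{1/2}(1-P)h_i\|^2$. Then
\[
pt-\Phi(t)\le2\int_{(0,t]}x\,d\omega(x)+2\eta_N .
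\]
The right side is nondecreasing in $t$, so it also bounds $G(t)$. By Fubini's theorem,
\[
\int_\varepsilon^{t_0}G(t)\,\frac{dt}{t^2}\le2\sum_{i\in J}\|h_i\|^2+\frac{2\eta_N}{\varepsilon}.
\]
As $N$ exhausts the indices, $\eta_N\to0$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem \ref{main}]
Let $Z$ be the closed set where $\Phi=0$. If $d_i\in Z$, then $e_i$ is an eigenvector by \eqref{cut}, and it gives a one-dimensional summand. For $t\in Z$, the closed span of $\{e_i:d_i>t\}$ lies between $E(t,\infty)\Hi$ and $E[t,\infty)\Hi$, so it reduces $A$. The same holds for $\{e_i:d_i<t\}$. Hence, for each component $I$ of $\R\setminus Z$, the closed span of $\{e_i:d_i\in I\}$ reduces $A$. The corresponding summand has spectrum in $\overline I$, and its function $\Phi$ is the restriction of $\Phi$ to $I$, extended by zero.

It remains to show that such a summand, again denoted $(A,d)$, is elementary. By Theorem \ref{SH} we may assume that it is infinite dimensional. Put $\delta=\Phi$, except that $\delta=\infty$ on $(a,b)$ when (P2) requires it. Then (P1) follows from \eqref{Phi}, since both traces are infinite for $a<t<b$.

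If $c\in\{a,b\}$ is finite and $\delta(c)=0$, then $c$ is an endpoint of $I$. For bounded $A$, (P3) follows from Lemma \ref{kernec}. For unbounded $A$, $\delta$ is infinite on the side of $c$ that contains the spectrum, and \eqref{log} is trivial.

Finally, let $a<b$, and let $a$, $b$ and $B+\Phi(a)+\Phi(b)$ be finite. For $t\in[a,b]$,
\[
\phi_i(t)\le\phi_i(a)+\phi_i(b)+(\min\{d_i-a,\,b-d_i\})_+ .
\]
This follows from monotonicity if $d_i\notin(a,b)$. Otherwise use $\phi_i(t)\le\int(x-a)_+d\nu_i=\phi_i(a)+d_i-a$ and the symmetric bound. So the series $\Phi$ converges uniformly on $[a,b]$. As distributions on $(a,b)$, $\Phi''$ is the measure $\sum_i\nu_i=\tr E$ minus the counting measure of $d$. The latter is locally finite, because $B<\infty$. Hence $\tr E$ is locally finite too, $\sigma_e(A)=\{a,b\}$, and $\Phi$ is piecewise linear with the required jumps of slope.

Near a point $t\in(a,b)$ which is neither an eigenvalue nor a term of $d$, all the $\phi_i$ are affine. With $Q=E(t,\infty)$ we get
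\[
\Phi'(t)=\sum_{d_i>t}\|(1-Q)e_i\|^2-\sum_{d_i<t}\|Qe_i\|^2 ,
\]
where both series converge. This is an integer by Theorem \ref{kad}, so (P2) holds.
\end{proof}

\section{Construction of the bases}

\subsection*{Bases with a prescribed linear span}
Let $V$ be an inner product space with an orthonormal Hamel basis $(g_j)$, and let $q$ be a Hermitian form on $V$. We call $q(g)$ the \emph{value} of a unit vector $g$. We write $\la\Rightarrow d$ if, whenever the $g_j$ have values $\la_j$, the space $V$ has an orthonormal \emph{Hamel} basis with values $d$.

The next lemma is the source of the cores in Theorem \ref{main}. Parts (a) and (c) are algebraic versions of the results of \cite{MT} and \cite{BJS}.

\begin{lem}\label{exact}
We have $\la\Rightarrow d$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\la$ has cluster points $a<b$ in $[-\infty,\infty]$, all $d_i$ lie in $(a,b)$, and $\sum_i\min\{d_i-a,\,b-d_i,\,1\}=\infty$.
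\item[(b)] $\la=\rho\oplus d$, where $0$ is a cluster point of $d$, $\sum_j(-\rho_j)_+=\infty$ and $\limsup\rho>0$.
\item[(c)] $\la$ and $d$ are nondecreasing, $\la_n\to\infty$, and $\Delta_n=\sum_{i\le n}(d_i-\la_i)\ge0$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose the new vectors $f_i$ finitely many at a time. Note that a finite subset of $V$ is orthogonal to all but finitely many vectors of the given basis.

(a) Every number in $(a,b)$ is the value of a unit vector orthogonal to a given finite set. So at each stage we can first supply $f_i$ for the first unused $i$. Next take the first $g_j$ outside the span of the chosen vectors. Let $g$ be its normalized component orthogonal to them, and put $x=q(g)$. By symmetry we may assume $\sum_{d_i\ge x}\min\{b-d_i,1\}=\infty$.

Take a large finite set $F$ of unused indices with $d_i\ge x$. Lower the smallest term of $(d_i)_{i\in F}$ to $x$, and raise the others so as to preserve the sum while staying below $b$. The new list majorizes $(d_i)_{i\in F}$. It is the list of values of an orthonormal set containing $g$ and orthogonal to the chosen vectors. By Theorem \ref{SH}, the span of this set has an orthonormal basis with values $(d_i)_{i\in F}$. Thus every $g_j$ eventually lies in the span of the $f_i$.

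(b) Let $(g_j)$ and $(e_i)$ be the basis vectors with values $\rho$ and $d$. We replace some of the $e_i$ by new vectors $f_i$. Let $F$ be the finite set of indices replaced so far. Let $g$ be a unit vector in the span of the $g_j$ and of $\{e_i\}_{i\in F}$, orthogonal to $\{f_i\}_{i\in F}$.

Adjoin to $g$ some $g_j$ with negative values, orthogonal to all these vectors, to get $n$ vectors whose values have sum $-y<0$. Fix $l$ with $y/l<\limsup\rho$. Choose a set $F'$ of $n+l$ new indices with $\sum_{F'}|d_i|$ small, and put $s=\sum_{F'}d_i$. Adjoin $l$ further orthonormal vectors from the span of the $g_j$, orthogonal to the previous ones, each with value $(y+s)/l$.

As $\sum_{F'}|d_i|\to0$, the list of these $n+l$ values tends to a fixed nonzero list with sum zero. So it eventually majorizes $(d_i)_{i\in F'}$. Theorem \ref{SH} then gives vectors $(f_i)_{i\in F'}$ with values $d_i$ whose span contains $g$. We choose the successive vectors $g$ so that every $g_j$, and every replaced $e_i$, eventually lies in the span of the $f_i$. The $f_i$ and the unreplaced $e_i$ form the desired basis.

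(c) Given $m$, take $M>m$ with $\la_M\ge\la_m+\Delta_m$, and let $n$ minimize $\Delta_n$ over $m\le n<M$. Replace $g_m,g_M$ by an orthonormal pair in their span with values $\la_m+\Delta_n$ and $\la_M-\Delta_n$. The new numbers $\Delta_k$ are nonnegative, and the $n$th is zero. So the first $n$ new values majorize $(d_1,\dots,d_n)$. The span of the first $n$ vectors therefore has an orthonormal basis with values $d_1,\dots,d_n$, and it contains $g_1,\dots,g_{m-1}$. After reordering, the remaining lists satisfy the hypothesis again. Repeat, each time taking $m$ so large that the next vector of the original basis is captured.
\end{proof}

\subsection*{Moves}
For bounded lists, we write $\la\rs d$ if every bounded selfadjoint operator with diagonal $\la$ also has diagonal $d$. This relation is transitive. By passing to compressions, we see that it is preserved by countable concatenations.

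Regard the terms of $\la$ as particles on the line. A \emph{move} with \emph{output} $z$ does one of two things. Either it deletes a particle located at $z$, or it merges two particles at $x$ and $y$, with $z$ strictly between them, into one particle at
\[
x+y-z=\theta x+(1-\theta)y,\qquad\theta=\frac{z-x}{y-x}.
\]
Each index $j$ of $\la$ is carried by a particle and has a \emph{weight}, initially $1$. A deletion sets the weights carried by the particle to $0$. A merger multiplies the weights carried by $x$ by $\theta$, and those carried by $y$ by $1-\theta$. An index is \emph{touched} if its particle takes part in some move.

\begin{lem}\label{moves}
Suppose that a sequence of moves has outputs $d$, and that the weight of every touched index tends to $0$. Then $\la\rs d\oplus\la^0$, where $\la^0$ is the list of untouched terms.
\end{lem}

\begin{proof}
Let $A$ have diagonal $\la$ in the basis $(g_j)$, and put $q(v)=\ip{Av}v$. We attach to each particle a unit vector whose value is its location, starting with the $g_j$. A deletion outputs the attached vector.

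For a merger, let $g,g'$ be attached to $x,y$, labelled so that $g$ carries the smallest index involved. Choose the sign of $g'$ so that $(y-x)\operatorname{Re}\ip{Ag}{g'}\ge0$. The value of $f=\sqrt{1-s}\,g+\sqrt s\,g'$ is $x$ for $s=0$, and it is at or beyond $z$ for $s=\theta$. So $q(f)=z$ for some $s\le\theta$. Output $f$, and attach $\sqrt s\,g-\sqrt{1-s}\,g'$, which has value $x+y-z$, to the new particle.

The squared distance from $g_j$ to the span of the outputs is multiplied by $s\le\theta$ if $g$ carries $j$, and it does not increase if $g'$ carries $j$. The latter happens only finitely often, since it lowers the smallest index carried together with $j$. So this distance tends to $0$ for every touched $j$.
\end{proof}

The following is a form of Fan's theorem on zero diagonals \cite{Fan}.

\begin{lem}\label{fan}
If $\rho$ is a bounded list of length $k$ and $\sum_j(\rho_j)_+=\sum_j(-\rho_j)_+\le\infty$, then $\rho\rs0_k$.
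\end{lem}

\begin{proof}
We may assume that no term is zero. Keep one active particle. If its location is not zero, merge it with the first untouched term of the opposite sign, with output $0$. Such a term exists because the two sums agree. If its location is zero, delete it and activate the first untouched term, if there is one.

A merger that changes the sign of the location multiplies the active weights by at most $1/2$. So Lemma \ref{moves} applies if the process stops, or if there are infinitely many deletions or sign changes. Otherwise the locations $x_n$ are eventually, say, positive and decreasing. Then all negative terms are touched, and their sum is finite. Equality of the sums shows that all terms are touched and that $x_n\to0$. The weights are multiplied by $(2-x_{n+1}/x_n)^{-1}$. These factors have product $0$, because $\sum(1-x_{n+1}/x_n)=\infty$.
\end{proof}

\begin{pro}\label{interval}
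Let $I=(u,v)$ be bounded, $\la$ a list in $[u,v]$, $d$ a list in $I$, and $\delta\ge0$ a profile of $(\la,d)$ on $I$. Suppose that each endpoint is a cluster point of $\la$ or has a neighborhood on which $\delta=0$. Then
\[
\la\rs d\oplus\rho^u\oplus\rho^v\oplus\la^0 ,
\]
where $\la^0$ consists of copies of $u$ and $v$, and for $c\in\{u,v\}$ the list $\rho^c$ lies in $I$ and satisfies
\[
\sum_j|\rho^c_j-c|=\liminf_{t\to c}\delta(t).
\]
We may also require that $\la^0$ contain no copy of any endpoint $c$ at which this lower limit is $0$ and $\delta(t)/|t-c|\to\infty$.
\end{pro}

\begin{proof}
Let $m$ be the midpoint of $I$. Let $\rho^u_1$ be the largest $x\in(u,m]$ with $(x-t)_+\le\delta(t)$ on $I$, if there is one. Subtract $(\rho_1^u-t)_+$ from $\delta$ and repeat. The list $\rho^u$ is finite or tends to $u$, since $\sum_j(\rho^u_j-t)_+\le\delta(t)$. The remaining function is a nonnegative profile of $(\la,d\oplus\rho^u)$. Its lower limit at $u$ is $0$, since otherwise a fixed $x>u$ would be eligible at every stage. This gives the stated value of $\sum_j(\rho_j^u-u)$. Do the same at $v$. We may thus assume that both lower limits are $0$.

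We perform moves whose outputs are the $d_i$, and we keep a nonnegative profile $\delta_n$ of the particles and the unused terms of $d$. A deletion does not change the profile. A merger of $x<y$ with output $z$ subtracts from it the function
\[
T(t)=(x-t)_++(y-t)_+-(z-t)_+-(x+y-z-t)_+ ,
\]
which vanishes off $(x,y)$ and satisfies $0\le T(t)\le\min\{t-x,y-t\}$ there. We use two kinds of move.

\emph{Nearest neighbors.} Let $z$ be an unused term. If there is a particle at $z$, delete it. Otherwise merge the nearest particles $x<z<y$. These exist. For instance, if there were no particle to the left of $z$, then $\delta_n$ would vanish near $u$, be concave up to $z$, and become negative after $z$. The function $\eta(t)=\delta_n(t)+(z-t)_+$ is concave on $(x,y)$. By \eqref{conc},
\[
\eta(t)\ge\min\{z-x,\,y-t\}=T(t)+(z-t)_+ .
\]
Hence $T\le\delta_n$.

\emph{Using up an endpoint.} Suppose $\delta(t)/(t-u)\to\infty$. Then $\delta_n$ has the same property. Unused terms of $d$ accumulate at $u$, for otherwise $\delta_n$ would be convex near $u$ and hence $O(t-u)$. Choose $\varepsilon$ with $\delta_n(t)\ge t-u$ on $(u,u+\varepsilon]$. If there is a particle at some $y\in(u,u+\varepsilon]$, merge it with a prescribed copy of $u$, with output an unused $d_i<y$. Again $T\le\delta_n$. If there is none, the nearest neighbor move for an unused $d_i<u+\varepsilon$ can use the prescribed copy. The endpoint $v$ is treated likewise.

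Interleave these moves so that every $d_i$ is used and every copy to be removed is touched. On each compact subinterval, $\delta_n$ is eventually convex. So the decreasing limit of the $\delta_n$ is convex, nonnegative, and has lower limit $0$ at both ends. It is therefore $0$, and by Dini's theorem the convergence is locally uniform. A particle at $x$, with no unused term in $[x-h,x+h]\subset I$, forces $\delta_n(x-h)+\delta_n(x+h)\ge h$. Hence each compact subset of $I$ eventually contains no particle. In particular, the untouched terms are endpoints.

Suppose that the weight of a touched index had a limit $w>0$. At some stage its particle is at a point $x_0\in I$. All its later locations have the form $\theta x_0+(1-\theta)x'$ with $\theta\ge w$ and $x'\in[u,v]$. They stay in a compact subset of $I$, a contradiction. So Lemma \ref{moves} applies.
\end{proof}

\begin{lem}\label{absorb}
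Let $\rho,d$ be bounded lists, let $0$ be a cluster point of $d$, and put $\sigma_\pm=\sum_j(\pm\rho_j)_+$. Suppose that $\sigma_+>0$, $\sigma_+\ge\sigma_-$, and:
\begin{enumerate}
\item if $\sigma_->0$, then $\rho$ has infinitely many zeros;
\item if $\sigma_+>\sigma_-$, then $d$ has a nonsummable positive subsequence tending to $0$.
\end{enumerate}
Then $\rho\oplus d\rs d$.
\end{lem}

\begin{proof}
Let $w$ be an infinite positive list with sum $y<\infty$. Let $r$ be a positive sequence tending to $0$; if $k=\infty$, we also allow $r$ to be empty. Then
\begin{equation}\label{refine}
(y)\oplus0_k\oplus r\rs w\oplus r .
\end{equation}
This follows from Proposition \ref{interval} with the profile $\sum_i\min\{w_i,t\}-\min\{y,t\}$. It is nonnegative and tends to $0$ as $t\downarrow0$, while its quotient by $t$ tends to $\infty$.

Suppose $\sigma_-=0$. Split the subsequence in (2) into infinitely many nonsummable ones. Each of them contains an infinite subsequence with any prescribed positive sum. To every positive term $y$ of $\rho$ assign a subsequence $w(y)$ of $d$ with sum $y$, and a positive subsequence $r(y)$ tending to $0$. Do the same for every term of every $w(y)$, and continue recursively, keeping all these subsequences disjoint. Attach all the zeros of $\rho$ to one term $y$. The concatenation of the relations \eqref{refine} gives $\rho\oplus d\rs d$.

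Suppose $\sigma_+=\sigma_-$. If $d$ has infinitely many zeros, apply Lemma \ref{fan}. Otherwise, by symmetry, $d$ has an infinite positive subsequence $w$ whose sum $y$ is smaller than some term $x$ of $\rho$. Use $(x,0)\rs(y,x-y)$. Apart from $y$, the resulting list together with $w$ satisfies the hypothesis of Lemma \ref{fan}. Hence $\rho\oplus w\rs(y)\oplus0_\infty\rs w$.

Finally, let $\sigma_+>\sigma_->0$. After splitting one positive term with the help of a zero, $\rho$ is the concatenation of two lists of the types just treated.
\end{proof}

\subsection*{The kernel}
Let $\delta$ be a potential of $(A,d)$, with $a$ or $b$ finite. We say that $\delta$ is of \emph{infinite type} if $a<b$ and $\delta=\infty$ on $(a,b)$, and of \emph{finite type} otherwise. In the finite type, $A$ is bounded and diagonalizable.

\begin{lem}\label{cluster}
In the finite type, $a$ and $b$ are cluster points of $d$. In the infinite type with $B<\infty$, $d$ has a finite cluster point $c\in\{a,b\}$ with $\delta(c)=\infty$.
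\end{lem}

\begin{proof}
In both cases $d$ is bounded and can cluster only at $a$ and $b$. If $a<b$ and $d_i\to a$, then $\delta^+$ is defined and infinite on $[a,b)$. So the type is infinite and $\delta(a)=\infty$. The case $d_i\to b$ is symmetric. If both $a$ and $b$ are cluster points and the type is infinite, then $\delta(a)+\delta(b)=\infty$ by (P2).
\end{proof}

\begin{lem}\label{kersuf}
Let $\delta$ be of finite type, with $A\ge0$, $a=0$ and $0<p=\dim\ker A<\infty$. There are an index $i$ and a unit vector $f$ with $\ip{Af}f=d_i$ with the following property. The compression $A'$ of $A$ to $f^\perp$ has a kernel of dimension $p-1$, and the pair $(A',(d_k)_{k\ne i})$ has a potential of finite type. If $b>0$, the operator and the potential are unchanged near $b$.
\end{lem}

\begin{proof}
By (P1), $\delta(0)=0$, so (P3) applies. Fix an eigenvalue $\la_1>0$, smaller than $b$ if $b>0$. Let $\la_1\ge\la_2\ge\cdots$ be all the eigenvalues in $(0,\la_1]$, with orthonormal eigenvectors $g_n$. There are infinitely many, since $p<\infty$. Let $g_0$ be a unit vector in $\ker A$, and let $K$ be the restriction of $A$ to the closed span of $g_0,g_1,\dots$. By Lemma \ref{cluster}, we can take $x=d_i>0$ arbitrarily small. Put
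\[
u(t)=\min\{x,t\}-\delta(t),\qquad U(t)=\sup_{0<s\le t}u(s)_+,\qquad G(t)=\sup_{0<s\le t}(s-\delta(s))_+ .
\]
Then $U\le\min\{x,G\}$ and $U(0+)=0$. Define $\gamma_1=x-U(\la_2)$, and $\gamma_n=U(\la_n)-U(\la_{n+1})$ for $n\ge2$. These numbers are nonnegative, their sum is $x$, and
\[
\sum_n\frac{\gamma_n}{\la_n}=\frac x{\la_1}+\int_0^{\la_1}\Big(\sum_{\la_n\le t}\gamma_n\Big)\frac{dt}{t^2}\le\frac x{\la_1}+\int_0^{\la_1}\min\{x,G(t)\}\,\frac{dt}{t^2}.
\]
By \eqref{log} and dominated convergence, this is less than $1$ for small $x$. So there is a unit vector $f=\tau g_0+\sum_n(\gamma_n/\la_n)^{1/2}g_n$ with $\tau>0$. We have $\ip{Af}f=x$. Since $A\ge0$, the kernel of $A'$ is $\ker A\cap f^\perp$, of dimension $p-1$.

Let $K'$ be the compression of $K$ to $f^\perp$. For $t>0$ put
\[
T(t)=\tr(K-t)_+-\tr(K'-t)_+-(x-t)_+ .
\]
Then $T\ge0$ by \eqref{jensen}, and $T=0$ on $[\la_1,\infty)$. The operator $K'$ has the same nonzero eigenvalues as $K^{1/2}(1-f\otimes f)K^{1/2}$, whose diagonal entry at $g_n$ is $\mu_n=\la_n-\gamma_n$. By \eqref{jensen} again,
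\[
T(t)\le\min\{x,t\}-F(t),\qquad F(t)=\sum_n\big(\min\{\la_n,t\}-\min\{\mu_n,t\}\big).
\]
For $\la_{n+1}\le t\le\la_n$ we have $F(t)\ge U(\la_{n+1})+(t-\mu_n)_+$. On this interval $u$ is convex with integer slopes, because $x$ is a term of $d$. Also $u(\la_n)\le U(\la_{n+1})+\gamma_n$. So \eqref{conc}, applied to $-u$, gives
\[
u(t)\le\max\{u(\la_{n+1}),\ u(\la_n)-\la_n+t\}\le F(t).
\]
Thus $T\le\delta$ and $T(t)\le t$. Extend $T$ by zero to a continuous function on $\R$. By the definition of $T$, the function $\delta-T$ satisfies (P1) and (P2) for the new pair. It satisfies (P3) because $(p-1)s-(\delta-T)(s)\le ps-\delta(s)$.
\end{proof}

\subsection*{Proof of $(3)\Rightarrow(2)$ in Theorem \ref{main}}
The algebraic sum of cores of the $A_k$ is a core for $A$. So it suffices to treat an elementary pair. By Theorem \ref{SH}, we may assume that it has a potential $\delta$.

Choose an orthonormal basis as follows. Take eigenvectors spanning $E(\R\setminus(a,b))\Hi$. Add orthonormal bases of the spaces $E(J)\Hi$, where $J$ runs over a locally finite partition of $(a,b)$ into intervals of length at most $1$ with closures in $(a,b)$. Use eigenvectors throughout if $\sigma_e(A)=\{a,b\}$. The span of this basis is a core, and its diagonal $\la$ has $a$ and $b$ as cluster points.

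If $a=-\infty$ and $b=\infty$, apply Lemma \ref{exact}(a). If $a=b=\infty$, then by (P1) both lists can be arranged increasingly, and
\[
n\la_n-\sum_{i\le n}d_i\le\sum_i(\la_n-d_i)_+\le\sum_j(\la_n-\la_j)_+=n\la_n-\sum_{j\le n}\la_j .
\]
So Lemma \ref{exact}(c) applies. The case $a=b=-\infty$ is symmetric.

In the remaining cases, call the finite points among $a,b$ \emph{critical}. A critical point $c$ is \emph{inner} if $\delta(c)>0$, and an \emph{edge} otherwise. A \emph{regular interval} is a component of $\R\setminus\{a,b\}$ on which $\delta$ is finite and which does not lie beyond an edge. In the finite type we first apply Lemma \ref{kersuf} finitely many times, after translation or reflection, and take $\la$ to be the eigenvalue list of the resulting operator. We may then assume that the eigenspace at each edge has dimension $0$ or $\infty$. The following properties now hold.
\begin{enumerate}
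\item[(i)] On each regular interval, $\delta$ is a nonnegative profile of $(\la,d)$. It vanishes near an infinite endpoint.
\item[(ii)] If the critical point $c$ is an endpoint of a regular interval $I$, then $\sigma(c,I)=\liminf_{t\to c,\,t\in I}\delta(t)$ is at least $\delta(c)$. Equality holds unless $d$ has a subsequence in $I$ which tends to $c$ with $\sum|d_i-c|=\infty$.
\item[(iii)] No term of $\la$ lies beyond an edge $c$, and no term of $d$ lies at or beyond it. Either $c$ does not occur in $\la$, or $\delta(t)/|t-c|\to\infty$ as $t\to c$ from the side of the spectrum.
\end{enumerate}
Indeed, (ii) follows from lower semicontinuity, (P2), and (P1) with monotone convergence. For (iii), note that the supremum in \eqref{log} is nondecreasing in $t$. So it is $o(t)$, and this holds for every $p$ when the eigenspace is infinite dimensional.

Steps 1 and 2 below change only basis vectors lying in one bounded spectral subspace. So the span of the basis remains a core.

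\smallskip
\emph{Step 1. We may assume that each inner point occurs infinitely often in $\la$.} Suppose that $c=0$ is inner and occurs only finitely often. By symmetry, $\la$ has negative terms $y_1,y_2,\dots$ whose sum $-s$ is as close to $0$ as we wish. We claim that some term $z>0$ of $\la$ satisfies
\begin{equation}\label{room}
\delta(t)\ge\min\{s,z-t\}\quad\text{on }[-s,z],\text{ for all small } s.
\end{equation}
If $\delta>0$ on $[0,z]$ for some term $z>0$, this follows from lower semicontinuity. If not, then $b<\infty$, and we let $z$ be the first positive zero of $\delta$. No term of $\la$, and hence no critical point, lies in $(0,z)$. If $z$ is not critical, the slope of $\delta$ is $\le-1$ just before $z$ and $\ge0$ just after it. So $z$ is a term of $\la$. If $z$ is critical, it is an edge which occurs infinitely often in $\la$, and (iii) applies. In both cases $\delta(t)\ge z-t$ just before $z$, and \eqref{room} follows.

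For $s<z$ we have $(z,y_1)\rs(z-s,y_1+s)$. By Lemma \ref{fan},
\[
(z,y_1,y_2,\dots)\rs(z-s)\oplus0_\infty .
\]
Make this replacement in $\la$, and subtract from $\delta$ the continuous function equal to $\sum_n(t-y_n)_+$ for $t\le0$ and to $\min\{s,(z-t)_+\}$ for $t\ge0$. By \eqref{room} the result is nonnegative. For small $s$, it is still positive at the inner points, and (i)--(iii) persist. Repeat at the other inner point, if there is one.

\smallskip
\emph{Step 2. The regular intervals.} Split the copies of each inner point $c$ into several infinite families. Use one to supply the terms $d_i=c$, assign one to each adjacent regular interval, and keep the rest aside. Assign the copies of an edge to the adjacent regular interval, if there is one.

Apply Proposition \ref{interval} on each regular interval $I$, truncated beyond all the terms if it is unbounded. This produces the terms of $d$ in $I$ and some copies of the critical points. At each critical endpoint $c$ it also produces a list $\rho^{c,I}$ in $I$ with $\sum_j|\rho_j^{c,I}-c|=\sigma(c,I)$.

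\smallskip
\emph{Step 3. The finite type.} All of $d$ has been produced, and we must absorb the remaining terms. Each critical point is a cluster point of $d$, by Lemma \ref{cluster}.

At an edge $c$ with $\sigma(c,I)=0$, nothing remains, by (iii) and the last assertion of Proposition \ref{interval}. At an edge with $\sigma(c,I)>0$, property (ii) and Lemma \ref{absorb} absorb $\rho^{c,I}$ and the copies of $c$.

At an inner point $c$ there remain infinitely many copies of $c$ and two lists, one on each side. Their sums of distances to $c$ are both at least $\delta(c)>0$. If one sum is larger, (ii) gives a nonsummable subsequence of $d$ on that side. So Lemma \ref{absorb} applies, after translation and possibly reflection.

\smallskip
\emph{Step 4. The infinite type.} The diagonal now consists of the terms of $d$ outside $(a,b)$ and of a list $\rho$. This list contains the lists $\rho^{c,I}$, and its other terms cluster at both $a$ and $b$. If $B=\infty$, apply Lemma \ref{exact}(a) to $\rho$ and the terms of $d$ in $(a,b)$.

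If $B<\infty$, produce each $d_i\in(a,b)$ by rotating a pair of those other terms lying on opposite sides of $d_i$. Use disjoint pairs, and leave infinitely many terms near $a$ and near $b$. The diagonal becomes $d\oplus\rho'$. By Lemma \ref{cluster} and symmetry, we may assume that $a$ is a finite cluster point of $d$ with $\delta(a)=\infty$. By (ii), $\sum_j(a-\rho'_j)_+=\infty$. Also $\limsup\rho'>a$. So Lemma \ref{exact}(b) applies.

This step does not change the linear span of the basis, which is therefore a core. \qed

\section{Frames with prescribed norms and frame operator}

Let $S$ be an injective positive selfadjoint operator on $\Hi$. A sequence $(f_i)$ \emph{has frame operator} $S$ if
\begin{equation}\label{frop}
\sum_i|\ip x{f_i}|^2=\|S^{1/2}x\|^2\qquad\text{for all }x\in\Hi,
\end{equation}
where the right side is $\infty$ for $x\notin\dom S^{1/2}$. The sequence is a frame if $S$ and $S^{-1}$ are bounded, and a lower semi-frame \cite{AB} if $S^{-1}$ is bounded. Its \emph{excess} is the codimension in $\ell^2$ of the closure of $\{(\ip x{f_i})_i:x\in\dom S^{1/2}\}$.

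The reduction in the next proof is that of \cite{AMRS}. In the unbounded case it needs both forms (1) and (2) of Theorem \ref{main}.

\begin{teo}\label{frames}
Let $c$ be a list and $0\le k\le\infty$. There is a sequence $(f_i)$ with frame operator $S$, excess $k$ and $\|f_i\|^2=c_i$ if and only if $(S\oplus0_k,c)$ is a direct sum of elementary pairs.
\end{teo}

\begin{proof}
Given $(f_i)$, the map $S^{1/2}x\mapsto(\ip x{f_i})_i$ extends to an isometry $W:\Hi\to\ell^2$ whose range has codimension $k$. For the standard basis $(e_i)$ we have $\ip{S^{1/2}x}{W^*e_i}=\ip x{f_i}$ on $\dom S^{1/2}$. Thus $W^*e_i\in\dom S^{1/2}$ and $S^{1/2}W^*e_i=f_i$. So condition (1) of Theorem \ref{main} holds for $c$ and $WSW^*\cong S\oplus0_k$.

Conversely, let $(e_i)$ be as in condition (2) for $A=S\oplus0_k$, and put $f_i=A^{1/2}e_i\in\Hi$. Then $\|f_i\|^2=c_i$, and \eqref{frop} holds on $\dom S^{1/2}$. If the sum in \eqref{frop} is finite, then $v\mapsto\ip{A^{1/2}v}x$ is bounded on the span of the $e_i$. This span is a core for $A^{1/2}$, so $x\in\dom S^{1/2}$. The excess is $k$ because $S^{1/2}$ has dense range.
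\end{proof}

As an illustration, we give the sharp form of the sufficient conditions in \cite{AMRS}; it can also be extracted from \cite{BJ2}. Let $U_k(c)$ be the supremum of the sums of $k$ terms of $c$, and $U_k(S)$ the supremum of $\tr SP$ over the orthogonal projections $P$ of rank $k$.

\begin{cor}
Let $S$ be bounded, positive and invertible, with $\dim\Hi=\infty$. Let $c$ be a positive sequence with $\limsup c<b=\|S\|_e$. Then $(S,c)$ is frame admissible if and only if $\sum c_i=\infty$, $U_k(c)\le U_k(S)$ for all $k$, and
\[
\sum_i(c_i-b)_+<\tr(S-b)_+\qquad\text{or}\qquad\#\{i:c_i\ge b\}\le\tr E[b,\infty).
\]
\end{cor}

\begin{proof}
The first two conditions are necessary by \cite{AMRS}, so we assume them. They give $\delta^+(t)\ge0$ for $t\ge b$, since $U_k(S)\le kt+\tr(S-t)_+$. If the pair is admissible and the first alternative fails, then $\Phi(b)=0$, and \eqref{cut} gives the second.

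Conversely, let $A=S\oplus0_\infty$, so that $a=0$ and $B=\infty$. Under the first alternative, the function equal to $0$ on $(-\infty,0]$, to $\infty$ on $(0,b)$ and to $\delta^+$ on $[b,\infty)$ is a potential. Otherwise let $m=\#\{i:c_i\ge b\}$. The $m$ largest eigenvalues of $S$ are at least $b$. As $\delta^+(b)=0$, they majorize these $m$ terms and include all the eigenvalues above $b$. Split off this finite dimensional pair. The rest has the potential equal to $\infty$ on $(0,b)$ and to $0$ elsewhere.
\end{proof}

\section{Some examples}

For many unbounded operators, Theorem \ref{main} reduces to a short list of conditions.

\begin{pro}\label{unb}
If $A$ is unbounded above and below, every real sequence is a diagonal of $A$.

Let $A$ be bounded below but not above, and suppose that $0=\min\sigma_e(A)$ is a limit point of $\sigma(A)\cap(0,\infty)$. Then a sequence $d$ belongs to $\D(A)$ if and only if $\delta^-(t)$ is defined and nonnegative for all $t<0$, and $\sigma=\liminf_{t\uparrow0}\delta^-(t)$ satisfies:
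\begin{enumerate}
\item if $\sigma<\infty$, then $\sum_i(d_i)_+=\infty$;
\item if $\sigma=0$, then $\#\{i:d_i=0\}\le\dim\ker A$ and $\#\{i:d_i\le0\}\le\tr E(-\infty,0]$.
\end{enumerate}
\end{pro}

\begin{proof}
In the first case $\delta\equiv\infty$ is a potential. In the second, necessity follows from \eqref{Phi}, \eqref{cut} and $\Phi(0)\le\sigma$. For sufficiency when $\sigma>0$, take the potential equal to $\delta^-$ for $t<0$, to $\sigma$ at $0$, and to $\infty$ for $t>0$.

Let $\sigma=0$, and put $n=\tr E(-\infty,0)$ and $m=\#\{i:d_i<0\}$. If $m$ or $n$ is finite, the negative terms of $d$ and the negative eigenvalues $\la_j$ have the same finite sum. Then
\[
0\le\delta^-(-s)=\sum_{d_i<0}\min\{|d_i|,s\}-\sum_j\min\{|\la_j|,s\},\qquad s>0 .
\]
Hence $m\ge n$ in all cases. Put $k=m-n$ if $n<\infty$, and $k=0$ otherwise. By (2), $\ker A$ splits into a part for the zeros of $d$, a part of dimension $k$, and a remainder.

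The negative terms of $d$ form an elementary pair with $A|_{E(-\infty,0)\Hi}\oplus0_k$. For $m<\infty$ this is majorization. For $m=\infty$, the function $\delta^-1_{(-\infty,0)}$ is a potential, since $k=0$ or $\delta^-(-s)/s\to\infty$. The positive terms of $d$ and the rest of $A$ have the potential equal to $\infty$ on $(0,\infty)$ and to $0$ elsewhere.
\end{proof}

\begin{exa}
The diagonals of $-\Delta$ on $L^2(\R^3)$ are exactly the nonsummable sequences of strictly positive numbers. In contrast, the negative eigenvalues of $-\Delta-|x|^{-1}$ are not summable, so every nonnegative sequence is a diagonal of this operator. In particular, it is the closure of a matrix with zero diagonal.
\end{exa}

\subsection*{There is no Borel criterion}
Conditions built from the terms of two sequences by countably many inequalities, series and limits define Borel sets. The last example shows that no such condition can replace (3) in Theorem \ref{main}. It also shows that the unbounded recursion in the algorithms of \cite{BJ2} cannot be traded for conditions of this kind.

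A subset of a Polish space is \emph{complete analytic} if it is analytic and every analytic set is its preimage under some Borel map. Such a set is not Borel. We use the classical fact that, in the compact space of linear orders on $\N$, those that are not well-orders form a complete analytic set \cite[Theorem 27.12]{Kec}. Let $M_\la$ denote the diagonal operator on $\ell^2$ with entries $\la$.

\begin{teo}\label{nonborel}
The sets
\[
\{(\la,d):d\in\D(M_\la)\}\qquad\text{and}\qquad\{(\la,d):(M_\la,d)\text{ is frame admissible}\}
\]
are complete analytic subsets of $[1,5]^\N\times[1,5]^\N$. In particular, they are not Borel.
\end{teo}

\begin{proof}
Both are projections of Borel subsets of $[1,5]^\N\times[1,5]^\N\times(\ell^2)^\N$, so they are analytic. The first is contained in the second, by Theorem \ref{frames} with $k=0$.

Given a linear order on $\N$, define distinct numbers $x_n\in(0,1)$ such that $x_n>x_m$ exactly when $n$ precedes $m$. To do so, let $x_n$ be the midpoint of the appropriate component of $(0,1)\setminus\{x_1,\dots,x_{n-1}\}$. Put
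\[
d=(x_1+2,\ x_1+3,\ x_1+4,\ x_2+2,\ x_2+3,\ x_2+4,\dots),\qquad\la=(1,d_1,d_2,\dots).
\]
The pair $(\la,d)$ depends continuously on the order. We show that it lies in neither set for a well-order, and in both sets otherwise.

For a well-order, every nonempty set of terms of $d$ has a largest element. Let $g_i$ be a unit eigenvector of $M_\la$ for the simple eigenvalue $d_i$. Suppose that $(f_i)$ has frame operator $M_\la$ and $\|f_i\|^2=d_i$. We claim that each $f_i$ is a multiple of $g_i$. If not, take the exception with the largest $d_i$. For $d_k>d_i$ we have
\[
|\ip{g_k}{f_k}|^2=d_k=\sum_l|\ip{g_k}{f_l}|^2,
\]
so $f_i\perp g_k$. Thus $f_i$ lies in the spectral subspace of $M_\la$ for $[1,d_i]$. But $\ip{M_\la f_i}{f_i}\ge\|f_i\|^4=d_i\|f_i\|^2$, so $f_i$ is a multiple of $g_i$ after all. This proves the claim. Hence all the $f_i$ are orthogonal to the eigenvector for the eigenvalue $1$, which is absurd.

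If the order is not a well-order, some subsequence of $(x_n)$ increases strictly to a limit $\xi$. Let $d'$ consist of its three translates in $d$, and let $\la'=(1)\oplus d'$. For the pair $(M_{\la'},d')$ we have $a=\xi+2$ and $b=\xi+4$. Also $B=\infty$, because the middle translate converges to $\xi+3$. The function equal to $(t-1)_+$ for $t\le a$, to $\infty$ on $(a,b)$, and to $0$ for $t\ge b$ is a potential. The other terms of $d$ form one-dimensional summands. By Theorem \ref{main}, $d\in\D(M_\la)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRS} J. Antezana, P. Massey, M. Ruiz and D. Stojanoff, \emph{The Schur--Horn theorem for operators and frames with prescribed norms and frame operator}, Illinois J. Math. 51 (2007), 537--560.

\bibitem{AB} J.-P. Antoine and P. Balazs, \emph{Frames and semi-frames}, J. Phys. A 44 (2011), 205201.

\bibitem{AK} W. Arveson and R. V. Kadison, \emph{Diagonals of self-adjoint operators}, Contemp. Math. 414 (2006), 247--263.

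\bibitem{BeJu} M. Beiglb\"ock and N. Juillet, \emph{On a problem of optimal transport under marginal martingale constraints}, Ann. Probab. 44 (2016), 42--106.

\bibitem{BJ1} M. Bownik and J. Jasper, \emph{Diagonals of self-adjoint operators I: compact operators}, arXiv:2212.08182.

\bibitem{BJ2} M. Bownik and J. Jasper, \emph{Diagonals of self-adjoint operators II: non-compact operators}, arXiv:2304.14468.

\bibitem{BJ3} M. Bownik and J. Jasper, \emph{Diagonals of self-adjoint operators III: the kernel problem for compact operators}, arXiv:2612.05837.

\bibitem{BJS} M. Bownik, J. Jasper and B. Siudeja, \emph{The Schur--Horn theorem for unbounded operators with discrete spectrum}, Bull. London Math. Soc. 49 (2017), 148--164.

\bibitem{Fan} P. Fan, \emph{On the diagonal of an operator}, Trans. Amer. Math. Soc. 283 (1984), 239--251.

\bibitem{Horn} A. Horn, \emph{Doubly stochastic matrices and the diagonal of a rotation matrix}, Amer. J. Math. 76 (1954), 620--630.

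\bibitem{Kad} R. V. Kadison, \emph{The Pythagorean theorem II: the infinite discrete case}, Proc. Natl. Acad. Sci. USA 99 (2002), 5217--5222.

\bibitem{KW} V. Kaftal and G. Weiss, \emph{An infinite dimensional Schur--Horn theorem and majorization theory}, J. Funct. Anal. 259 (2010), 3115--3162.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KL} K. Kornelson and D. Larson, \emph{Rank-one decomposition of operators and construction of frames}, Contemp. Math. 345 (2004), 203--214.

\bibitem{LW} J. Loreaux and G. Weiss, \emph{Majorization and a Schur--Horn theorem for positive compact operators, the nonzero kernel case}, J. Funct. Anal. 268 (2015), 703--731.

\bibitem{MT} V. M\"uller and Yu. Tomilov, \emph{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. 372 (2019), 3565--3595.

\bibitem{Neu} A. Neumann, \emph{An infinite-dimensional version of the Schur--Horn convexity theorem}, J. Funct. Anal. 161 (1999), 418--451.

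\bibitem{Z} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292.

\end{thebibliography}

\end{document}
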